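\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{A Short Construction of Self-Similar gSQG Patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized surface quasi-geostrophic (gSQG) equations depend on an exponent
$\alpha\in(0,2)$. For $\frac74<\alpha<2$, G\'omez-Serrano and Pasquariello found
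self-similar patches whose smooth, unbounded boundary forms a corner in finite time.
We give a short, self-contained proof of their theorem, with the same estimates, in the
slightly larger range $1+\frac1{\sqrt2}<\alpha<2$. The proof controls the modulus of the
oscillatory tail of the profile and leaves its phase undetermined, so it needs no
approximate solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The gSQG patch equations}

The gSQG equations transport a scalar in the plane by the velocity obtained from it
through the operator $-\nabla^\perp(-\Delta)^{-1+\alpha/2}$. Let $1<\alpha<2$, and suppose
that the scalar is the indicator function of the region below a graph $x_2=F(x_1,t)$.
With a suitable unit of time, the graph moves according to
\begin{equation}\label{eq:front}
\partial_tF=\mc J(F),\qquad
\mc J(F)(x)=c_\alpha\int_\R
\frac{\partial_xF(x)-\partial_xF(x')}{\big((x-x')^2+(F(x)-F(x'))^2\big)^{\alpha/2}}\,dx',
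\end{equation}
where $c_\alpha=\pi^{-1}\Gamma(\alpha)\sin(\pi(\alpha-1)/2)$. The integral converges
absolutely for every $C^2$ graph of bounded slope. Near a flat graph the equation is
dispersive, with linear part $\partial_tF=|D|^{\alpha-1}\partial_xF$. It is invariant
under $F\mapsto c^{-1}F(cx,c^\alpha t)$, and this scaling fixes every multiple of the corner
\[
W(x)=\max\{-x,0\}.
\]

\subsection{Historical background}

Local existence of gSQG patches goes back to Rodrigo \cite{Rod}, Gancedo \cite{Gan} and
Chae--Constantin--C\'ordoba--Gancedo--Wu \cite{CCCGW}. Small localized solutions of
\eqref{eq:front} are global by work of C\'ordoba--G\'omez-Serrano--Ionescu \cite{CGI}; see
also Ai--Avadanei \cite{AA}. Singularities of patches were observed numerically by
C\'ordoba--Fontelos--Mancho--Rodrigo \cite{CFMR}, and
Kiselev--Ryzhik--Yao--Zlato\v s \cite{KRYZ} proved that they occur on the half-plane for
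small $\alpha$.

G\'omez-Serrano--Pasquariello \cite{GP} showed that, for $\frac74<\alpha<2$, a smooth
solution of \eqref{eq:front} can converge self-similarly to a small multiple of $W$. Theirs
is the only earlier proof known to us. It starts from a family of approximate profiles that
contain two corrections of the phase, a third harmonic and two slowly varying tails. After
the residual is estimated, a change of variables removes a long-range term from the
linearized operator. That operator is inverted on a subspace of codimension two, and a
Lyapunov--Schmidt reduction completes the construction.

Related self-similar solutions are known for the modified KdV equation, by
Perelman--Vega \cite{PV} and Correia--C\^ote--Vega \cite{CCV}, and for other semilinear
dispersive equations, by Correia--Pereira--Santos \cite{CPS}. The last two papers also
perturb an explicit high-frequency ansatz.

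\subsection{Main result}

Throughout the paper,
\[
p=\alpha-1,\qquad \beta=\frac{p+1}{2p},\qquad \ang y=(1+y^2)^{1/2}.
\]
Since $1+\frac1{\sqrt2}<\frac74$, the following statement contains
\cite[Theorem~1.1]{GP}.

\begin{theorem}\label{thm:main}
Let $1+\frac1{\sqrt2}<\alpha<2$. There is $\epsilon_0>0$ such that for each
$0<\epsilon<\epsilon_0$ one can find $f_\epsilon\in C^\infty(\R)$ with
\begin{gather*}
|\partial^j(f_\epsilon(y)+y)|\lesssim\ang y^{-p-j}\qquad(y\le0,\ j=0,1,2),\\
|f_\epsilon(y)|\lesssim\ang y^{-p},\qquad
|\partial^{j+1}f_\epsilon(y)|\lesssim\ang y^{-\beta+j/p}\qquad(y\ge0,\ j=0,1),
\end{gather*}
and with the following properties for all $T>0$.
\begin{enumerate}
\item The function $F(x,t)=\sqrt\epsilon\,L(t)f_\epsilon(x/L(t))$, where
$L(t)=(\alpha(T-t))^{1/\alpha}$, is a smooth solution of \eqref{eq:front} on
$\R\times(-\infty,T)$.
\item $\|F(\cdot,t)-\sqrt\epsilon\,W\|_{L^\infty(\R)}\lesssim\sqrt\epsilon\,(T-t)^{1/\alpha}$.
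\item There is $c=c(\epsilon)>0$ such that, for any $\ell>0$ and all $t<T$ close enough
to $T$,
\[
\|\partial_x^2F(\cdot,t)\|_{L^\infty(-\ell,\ell)}\ge c\,(T-t)^{-1/\alpha}.
\]
\end{enumerate}
The implicit constants depend only on $\alpha$.
\end{theorem}

\begin{remark}
The lower bound on $\alpha$ is the condition under which the nonlinear term of the profile
equation belongs to $H^1$. It is a limitation of the method. The argument of \cite{GP} also
identifies the asymptotic phase of the profile. That information is not part of the theorem,
and we do not recover it.
\end{remark}

\begin{remark}
We use no result of \cite{GP}, but several ideas are taken from that paper and reproved
here. They are the semilinear form of the equation (Proposition~\ref{prop:semilinear}), the
Fourier formula for the linear inverse, the near--far bootstrap for smoothness, and the
comparison of the tail with a plane wave of frozen frequency.

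That a real resonant term changes only the phase is the basic principle of modified
scattering, as in Hayashi--Naumkin \cite{HN}. Lemmas~\ref{lem:nonstationary} and
\ref{lem:ode} are stationary counterparts of the elliptic bounds and of the reduction to a
first-order operator in the work of Ifrim--Tataru \cite{IT}; see also
Harrop-Griffiths \cite{HG} and \cite{AA}. What is new is the use of this principle as an a
priori estimate for the profile equation, so that existence follows by compactness.
\end{remark}

\section{Main Ideas of the Proof}

\subsection{General Setup}

Since $L'=-L^{1-\alpha}$, the function $F=Lf(x/L)$ solves \eqref{eq:front} exactly when
\begin{equation}\label{eq:profile}
f-yf'+\mc J(f)=0.
\end{equation}
We look for $f$ close to $\sigma W$, where $\sigma=\sqrt\epsilon$. Put
\[
A(v)=(1+v^2)^{-\alpha/2},\qquad B(v)=1/A(v),\qquad \mc Lf=|D|^pf'+f-yf'.
\]
Multiplication by $B(f')$ turns \eqref{eq:profile} into
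\begin{equation}\label{eq:semilinear}
\mc Lf=\mc N(f),\qquad
\mc N(f)=(B(f')-1)(yf'-f)-\mc I(f),
\end{equation}
where $\mc I(f)=B(f')\mc J(f)-|D|^pf'$. The operator $\mc N$ is cubic to leading order, and
it maps $C^2$ functions of bounded slope to $C^1$ functions.

\subsection{The Amplitude of the Tail}

If $\mc Lf=N$, then $(|D|^p-y)f''=N'$. For $y<0$ this equation obeys a maximum principle.
For $y>0$ its solutions oscillate with frequency $\lambda=y^{1/p}$. Let $Z(y)$ be the part
of $f''$ with frequencies near $+\lambda$, evaluated at $y$. We will see that $Z$ controls
$f'$ and $f''$, and that
\[
Z'=\Big(i\lambda+\frac{\beta-1}{y}\Big)Z+\frac{i\lambda}{y}P_\mu N'+\text{error},
\]
where $P_\mu$ is another localization to frequencies near $+\lambda$. The theorem requires
$|Z|\lesssim y^{\beta-1}$, which is the size of the homogeneous solution.

For $N=\mc N(f)$, the forcing is too large to be integrated in absolute value. However,
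$P_\mu N'$ is a \emph{real} multiple of $Z$ up to an integrable error, and a real multiple
does not affect $|Z|$. Two terms contribute. The first is $f''$ times a slowly varying real
coefficient. The second is the response to a nearly exact plane wave. By symmetry that
response is even about each crest of the wave, so its first harmonic is in phase with the
wave. Neither multiple has to be computed.

\subsection{Fixed Point Argument}

The cancellation is available only for solutions, so it gives an a priori estimate and not a
contraction. It survives when $\mc N(f)$ is multiplied by a slowly varying real cutoff. With
such a cutoff the problem is compact, and Schauder's theorem applies. The a priori estimate
then allows us to remove the cutoff.

\subsection{Organization of the Paper}

Section~\ref{sec:fixed} deduces Theorem~\ref{thm:main} from four statements.
Section~\ref{sec:equation} treats the form of $\mc I$ and the smoothness of solutions.
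Section~\ref{sec:linear} is about the linear equation. Section~\ref{sec:nonlinear} contains
the nonlinear bounds and the a priori estimate.

\subsection{Notation}

From now on $\frac1{\sqrt2}<p<1$. We write $\lambda=\lambda(y)=|y|^{1/p}$ and use freely that
\begin{equation}\label{eq:exponents}
\lambda=|y|^{2\beta-1},\qquad 1<\beta<p+\tfrac12,\qquad 1-p^2<\tfrac12 .
\end{equation}
Implicit constants depend only on $p$ and on fixed cutoffs, unless a subscript indicates
otherwise. We fix $\zeta\in C_c^\infty((-2,2);[0,1])$, even and equal to $1$ on $[-1,1]$. The
Fourier transform is $\widehat v(\xi)=\int v(y)e^{-iy\xi}\,dy$. For bounded $v$, the
distribution $|D|^pv$ is defined by duality. If $v$ is also $C^1$, then
\begin{equation}\label{eq:Dp}
|D|^pv(y)=c_\alpha\int_\R\frac{v(y)-v(y-s)}{|s|^\alpha}\,ds .
\end{equation}
For a profile $f$ we write $u=f'$ and $g=f''$. Finally,
\[
S_v(y,s)=\int_0^1v(y-\tau s)\,d\tau,\qquad
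S=S_u=\frac{f(y)-f(y-s)}{s},\qquad
\partial_yS=S_g=\frac{u(y)-u(y-s)}{s}.
\]

\section{Fixed Point Argument}\label{sec:fixed}

Let $X$ be the space of real $f\in C^2(\R)$ for which $\sigma=-\lim_{y\to-\infty}f'(y)$
exists and
\begin{align*}
\|f\|_X={}&|\sigma|+\sup_{\R}\ang y^p|f-\sigma W|
+\sup_{y\le0}\big(\ang y^{p+1}|f'+\sigma|+\ang y^{p+2}|f''|\big)\\
&+\sup_{y\ge0}\big(\ang y^{\beta}|f'|+\ang y^{1-\beta}|f''|\big)
\end{align*}
is finite. Because $1/p-\beta=\beta-1$, these are the weights in Theorem~\ref{thm:main}.
Let $Y$ be the space of real $N\in C^1(\R)$ with finite norm
\[
\|N\|_Y=\sup_\R\ang y^p|N|+\sup_{y\le0}\ang y^{p+1}|N'|+\sup_{y\ge0}\ang y^{p+1-\beta}|N'|.
\]
By \eqref{eq:exponents}, $Y$ embeds continuously in $H^1(\R)$. For $n\ge1$, let $Y_n$ be the
closed subspace of functions supported in $[-2n,2n]$, and let $\theta_n(y)=\zeta(y/n)$.
Uniformly in $n$, we have $|\theta_n'|\lesssim\ang y^{-1}$ and hence
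$\|\theta_nN\|_Y\lesssim\|N\|_Y$.

\begin{theorem}[Linear inverse]\label{thm:linear}
There is a linear map $\mc T:\R\times H^1(\R)\to C^2(\R)$ such that $f=\mc T(\sigma,N)$
satisfies $\mc Lf=N$ and $f-\sigma W\in H^1(\R)$. It is compact as a map into $C^2([-R,R])$
for each $R$. It is bounded from $\R\times Y_n$ to $X$ for each $n$.
\end{theorem}

\begin{theorem}[Nonlinear estimates]\label{thm:nonlinear}
If $f\in C^2$ has bounded slope, then $\mc N(f)\in C^1$. If $f_j\to f$ in $C^2_\loc$ with
uniformly bounded slopes, then $\mc N(f_j)\to\mc N(f)$ in $C^1_\loc$. If $\|f\|_X\le1$, then
$\|\mc N(f)\|_Y\lesssim\|f\|_X^3$.
\end{theorem}

\begin{theorem}[A priori estimate]\label{thm:apriori}
Suppose that $\|f\|_X\le1$ and $f=\mc T(\sigma,\tau\theta_n\mc N(f))$ for some $\sigma\in\R$,
$\tau\in[0,1]$ and $n\ge1$. Then
\[
\|f\|_X\le C_*\big(|\sigma|+\|f\|_X^3\big),
\]
where $C_*$ does not depend on $\sigma$, $\tau$ or $n$.
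\end{theorem}

\begin{theorem}[Smoothness]\label{thm:smooth}
Every solution $f\in X$ of \eqref{eq:semilinear} belongs to $C^\infty(\R)$.
\end{theorem}

We will use Schauder's theorem in the following form \cite[Corollary~11.2]{GT}: a continuous
map of a closed ball of a Banach space into itself has a fixed point if its image is
relatively compact.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increase $C_*$ so that $\|\mc T(1,0)\|_X\le C_*$. Set $\sigma=\sqrt\epsilon$ and
$\delta=4C_*\sigma$, and choose $\epsilon_0$ so that $\delta\le1$ and $C_*\delta^2\le\frac14$.
Take a continuous $\omega:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\delta/2]$ and $0$ on
$[\delta,\infty)$. Define $\mc H_n:Y_n\to Y_n$ by
\[
\mc H_n(N)=\omega(\|f\|_X)\,\theta_n\,\mc N(f),\qquad f=\mc T(\sigma,N).
\]
On $Y_n$ the norm is equivalent to the $C^1$ norm. By Theorems~\ref{thm:linear}
and~\ref{thm:nonlinear}, $\mc H_n$ is continuous and takes values in a ball of radius
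$C\delta^3$, with $C$ independent of $n$. For any sequence in this ball, the corresponding
functions $f$ are bounded in $X$. Along a subsequence they converge in $C^2_\loc$ and the
numbers $\omega(\|f\|_X)$ converge, so the images under $\mc H_n$ converge in $Y_n$.
Therefore $\mc H_n$ has a fixed point $N_n$. Let $f_n=\mc T(\sigma,N_n)$.

If $\|f_n\|_X\ge\delta$, then $N_n=0$ and $\|f_n\|_X\le C_*\sigma<\delta$, which is absurd.
So $\|f_n\|_X<\delta$, and Theorem~\ref{thm:apriori} improves this to
$\|f_n\|_X\le C_*\sigma+C_*\delta^3\le\delta/2$. In particular $N_n=\theta_n\mc N(f_n)$.

The sequence $N_n$ is bounded in $H^1$, so a subsequence has a weak limit $N$. By
compactness of $\mc T$, $f_n\to f=\mc T(\sigma,N)$ in $C^2_\loc$ along this subsequence, and
$\|f\|_X\le\delta$. Theorem~\ref{thm:nonlinear} gives $N=\mc N(f)$. Thus $f$ solves
\eqref{eq:semilinear}, hence \eqref{eq:profile}, and it is smooth by
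Theorem~\ref{thm:smooth}.

The function $f_\epsilon=f/\sigma$ has $\|f_\epsilon\|_X\le4C_*$, which proves the profile
bounds and (1). Part (2) follows from $F-\sigma W=L\,(f-\sigma W)(\cdot/L)$. Since $f'$ has
different limits at $\pm\infty$, there is $y_0$ with $f''(y_0)\ne0$. Then
$\partial_x^2F(Ly_0,t)=f''(y_0)/L$, and $Ly_0\to0$ as $t\to T$. This proves (3).
\end{proof}

\section{Analysis of the Equation}\label{sec:equation}

\begin{proposition}\label{prop:semilinear}
If $f\in C^2$ has bounded slope, then
\[
\mc I(f)(y)=\int_\R\frac{\Gamma(u(y),S(y,s))}{|s|^\alpha}\,ds,
\]
where $\Gamma:\R^2\to\R$ is smooth, $\Gamma(-v,-w)=-\Gamma(v,w)$, and
\begin{equation}\label{eq:factor}
\Gamma=(v-w)^2\,\widetilde\Gamma,\qquad \nabla\Gamma=(v-w)\,\Xi,
\end{equation}
with $\widetilde\Gamma$ and $\Xi$ smooth and zero at the origin. In particular, on bounded sets,
\begin{equation}\label{eq:Gamma}
|\Gamma|\lesssim|v-w|^2(|v|+|w|),\qquad
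|\nabla^j\Gamma|\lesssim(|v|+|w|)^{3-j}\quad(j=1,2).
\end{equation}
\end{proposition}

\begin{proof}
Let $a(v,w)=A(w)/A(v)-1$ and $G(v,w)=\int_w^va(v,w')\,dw'$. Differentiating $sS$ in $s$ gives
$u(y-s)=S+s\,\partial_sS$. Hence, with $u=u(y)$,
\[
\mc I(f)=c_\alpha\int_\R\frac{(u-u(y-s))\,a(u,S)}{|s|^\alpha}\,ds
=c_\alpha\int_\R\frac{(u-S)\,a(u,S)+s\,\partial_s[G(u,S)]}{|s|^\alpha}\,ds .
\]
Integrate the last term by parts, using $\partial_s(s|s|^{-\alpha})=-p|s|^{-\alpha}$. There
are no boundary terms, as $G(u,S)$ is bounded and is $O(s^2)$ at $s=0$. We obtain the formula
with
\[
\Gamma(v,w)=c_\alpha\big[(v-w)\,a(v,w)+p\,G(v,w)\big].
\]
This function vanishes to second order on the diagonal because $a(v,v)=0$. It is odd because
$A$ is even. So $\widetilde\Gamma$ is smooth and odd, and we may take
$\Xi=2\widetilde\Gamma\,(1,-1)+(v-w)\nabla\widetilde\Gamma$.
\end{proof}

\begin{lemma}\label{lem:regularity}
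If $v\in L^\infty(\R)$ and $|D|^pv\in H^\gamma_\loc$, then $v\in H^{\gamma+p}_\loc$.
\end{lemma}

\begin{proof}
Write $v=\zeta(D)v+K*|D|^pv$, where $\widehat K=(1-\zeta)|\xi|^{-p}$. The first term is
smooth. Away from $0$, the kernel $K$ is smooth and all its derivatives decay rapidly. Thus,
for $\varphi\in C_c^\infty$, the distribution $K*((1-\varphi)|D|^pv)$ is smooth in the
interior of $\{\varphi=1\}$. On the other hand, $K*(\varphi|D|^pv)\in H^{\gamma+p}$.
\end{proof}

We recall two standard facts, valid for $\gamma\ge1$ \cite[Section~2.8]{BCD}. First,
$\|vw\|_{H^\gamma}\lesssim_\gamma
\|v\|_{L^\infty}\|w\|_{H^\gamma}+\|v\|_{H^\gamma}\|w\|_{L^\infty}$.
Second, composition with a smooth function maps bounded subsets of $H^\gamma_\loc$ to bounded
subsets of $H^\gamma_\loc$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We know that $u\in H^1_\loc$, and $|D|^pu=\mc N(f)-f+yu$. By Lemma~\ref{lem:regularity}, it is
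enough to show that $u\in H^\gamma_\loc$ implies $\mc I(f)\in H^\gamma_\loc$ for $\gamma\ge1$.
Split the integral with the cutoff $\zeta(s)$.

For $|s|\le2$, the functions $S(\cdot,s)$ are bounded in $H^\gamma_\loc$, and $u-S=O(|s|)$
locally uniformly. By the two facts above, $(u-S)^2\widetilde\Gamma(u,S)$ is $O(|s|)$ in
$H^\gamma_\loc$. This is integrable against $|s|^{-\alpha}$.

The rest of the integral is $\Omega(y,f(y),u(y))$, where
\[
\Omega(y,w,v)=\int_\R\frac{1-\zeta(y-z)}{|y-z|^\alpha}\,
\Gamma\Big(v,\frac{w-f(z)}{y-z}\Big)\,dz .
\]
Since $|f(z)|\lesssim\ang z$, every derivative of the integrand in $(y,w,v)$ is
$O(\ang z^{-\alpha})$ on compact sets. So $\Omega$ is smooth, and this part also lies in
$H^\gamma_\loc$.
\end{proof}

\section{Linear Inverse}\label{sec:linear}

\subsection{Definition of the Inverse}

Given $\sigma\in\R$ and a real $N\in H^1$, put $E=|\sigma|+\|N\|_{H^1}$ and
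$\Phi(\xi)=\xi|\xi|^p/\alpha$. Define $f=\mc T(\sigma,N)=\sigma W+r$ by
\begin{equation}\label{eq:h}
h(\xi)=\sigma+i\int_0^\xi e^{i\Phi(\eta)}\widehat{N'}(\eta)\,d\eta,\qquad
\widehat r(\xi)=\frac{\sigma-e^{-i\Phi(\xi)}h(\xi)}{\xi^2}.
\end{equation}
Then $h(-\xi)=\overline{h(\xi)}$, so $r$ is real. By Plancherel and Cauchy--Schwarz,
\begin{equation}\label{eq:hbound}
\|h'\|_{L^2}\lesssim E,\qquad |h(\xi)|\lesssim E\,(1+|\xi|^{1/2}).
\end{equation}
Hardy's inequality $\|\xi^{-1}\int_0^\xi v\|_{L^2}\le2\|v\|_{L^2}$, applied to
$v=|\widehat{N'}|$ and $v=|\widehat N|$, bounds $(h-\sigma)/\xi$ and $(h-\sigma)/\xi^2$ in
$L^2$ by $CE$. Also $\ang\xi(1-e^{-i\Phi})/\xi^2\in L^2$, since $p>\frac12$. Therefore
\begin{equation}\label{eq:rbound}
\|r\|_{L^\infty}\lesssim\|r\|_{H^1}\lesssim E .
\end{equation}

Let $V=|D|^pf'$. Since $W''$ is the Dirac mass at $0$, we have $\widehat g=e^{-i\Phi}h$ and
$\widehat V=-i\sgn(\xi)|\xi|^{p-1}e^{-i\Phi}h$. The function $\xi\widehat r$ extends
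continuously by $0$ to $\xi=0$. Its derivative is $\widehat N-\widehat V-\widehat r$, which is
locally integrable. Now $f-yf'=r-yr'$ has Fourier transform $\widehat r+(\xi\widehat r)'$. We
conclude that $\mc Lf=N$, that is,
\begin{equation}\label{eq:linear}
V+f-yu=N .
\end{equation}

With $\phi=y\xi-\Phi(\xi)$, Fourier inversion reads
\begin{equation}\label{eq:inversion}
g(y)=\frac1\pi\Re\int_0^\infty e^{i\phi}h\,d\xi,\qquad
V(y)=\frac1\pi\Im\int_0^\infty e^{i\phi}\xi^{p-1}h\,d\xi .
\end{equation}
These are improper integrals. To estimate them we use
\begin{equation}\label{eq:ibp}
(\xi^p-y)\,e^{i\phi}=i\,\partial_\xi e^{i\phi}.
\end{equation}
Let $|y|\le R$ and $\Lambda^p\ge2R\ge2$. After one integration by parts, the contribution of
$\xi>\Lambda$ to either integral is at most a constant times
\[
\Lambda^{-p}|h(\Lambda)|+\int_\Lambda^\infty\big(\xi^{-p}|h'|+\xi^{-p-1}|h|\big)\,d\xi
\lesssim E\Lambda^{1/2-p}.
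\]
The contribution of $\xi<\Lambda$ is $O_\Lambda(E)$ in $C^1(\R)$. So the integrals converge
locally uniformly, $g$ and $V$ are continuous, and
\begin{equation}\label{eq:local}
\|f\|_{C^2([-R,R])}+\|V\|_{L^\infty([-R,R])}\lesssim_RE .
\end{equation}
Moreover, the functions $g$ with $E\le1$ are equicontinuous on $[-R,R]$. By Arzel\`a--Ascoli,
this proves Theorem~\ref{thm:linear} except for its last assertion, which is part of
Proposition~\ref{prop:weighted} below.

\subsection{Nonstationary Frequencies}

For a function $m=m(\eta)$ on $(0,\infty)$ and $|y|\ge1$, let
\[
Z_m(y)=\frac1\pi\int_0^\infty e^{i\phi}\,m(\xi/\lambda)\,h(\xi)\,d\xi .
\]

\begin{lemma}\label{lem:nonstationary}
Let $|y|\ge1$ and $m=(\eta^p-\sgn y)\,\nu$, where
$|\nu|+\eta|\nu'|\lesssim\min\{\eta^{p-1},\eta^{-p}\}$. Then
\[
|Z_m(y)|\lesssim E\,|y|^{\beta-3/2}.
\]
\end{lemma}

\begin{proof}
We have $|y|\,m(\xi/\lambda)=(\xi^p-y)\,\nu(\xi/\lambda)$. By \eqref{eq:hbound}, the range
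$\xi<1/|y|$ contributes to $|y|Z_m$ at most a constant times
\[
E|y|\int_0^{1/|y|}(\xi/\lambda)^{p-1}\,d\xi\lesssim E(|y|\lambda)^{1-p}=E\lambda^{1-p^2}.
\]
On $\xi>1/|y|$, integrate by parts with \eqref{eq:ibp}. The boundary term at infinity is zero,
and the one at $1/|y|$ is again $O(E\lambda^{1-p^2})$. The two remaining integrals are bounded
by constant multiples of
\[
\lambda^{1/2}\|\nu\|_{L^2}\|h'\|_{L^2}\lesssim E\lambda^{1/2}
\quad\text{and}\quad
E\int_{1/(|y|\lambda)}^\infty|\nu'(\eta)|\big(1+\lambda^{1/2}\eta^{1/2}\big)\,d\eta
\lesssim E\big(\lambda^{1-p^2}+\lambda^{1/2}\big).
\]
By \eqref{eq:exponents}, $\lambda^{1-p^2}\le\lambda^{1/2}=|y|^{\beta-1/2}$.
\end{proof}

Fix a real $\chi\in C_c^\infty((\frac12,\frac32))$ equal to $1$ near $\eta=1$, and set
\[
Z=Z_\chi\quad(y\ge1),\qquad \mc A=\sup_{y\ge1}y^{1-\beta}|Z(y)|.
\]
By \eqref{eq:inversion}, $g=\Re Z_1$ and $V=\lambda^{p-1}\Im Z_{\eta^{p-1}}$. Apply
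Lemma~\ref{lem:nonstationary} to $m=1$ and $m=\eta^{p-1}$ if $y\le-1$, and to $m=1-\chi$ and
$m=\eta^{p-1}-\chi$ if $y\ge1$. This gives
\begin{align}
&|g|+|V|\lesssim E|y|^{\beta-3/2}&&(y\le-1),\label{eq:left}\\
&g+i\frac\lambda yV=Z+O(Ey^{\beta-3/2})&&(y\ge1).\label{eq:right}
\end{align}

\subsection{The Amplitude Equation}

For $\nu\in C_c^\infty((0,\infty))$, a tempered distribution $G$ and $y\ge1$, define
\begin{equation}\label{eq:P}
P_\nu G(y)=\frac1\pi\int_0^\infty e^{iy\xi}\nu(\xi/\lambda)\widehat G(\xi)\,d\xi
=\frac1\pi\int_\R\widehat\nu(t)\,G(y+t/\lambda)\,dt .
\end{equation}
Thus $Z_\nu=P_\nu g$. Since $\widehat\nu$ is a Schwartz function, a bound
$|G(z)|\le\ang z^k$ with $k\ge0$ implies $|P_\nu G(y)|\lesssim_{\nu,k}y^k$. Integrating by
parts with \eqref{eq:ibp}, and using $h'=ie^{i\Phi}\widehat{N'}$, we get the exact identity
\begin{equation}\label{eq:identity}
y\,Z_{(\eta^p-1)\nu}=P_\nu N'-\frac i\lambda Z_{\nu'} .
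\end{equation}
We will apply it to
\[
\mu(\eta)=\frac{\eta-1}{\eta^p-1}\,\chi(\eta),\qquad
\mu(1)=\frac1p,\qquad \mu'(1)=\frac{1-p}{2p}=\beta-1 .
\]

\begin{lemma}\label{lem:ode}
For $y\ge1$,
\begin{equation}\label{eq:ode}
Z'=\Big(i\lambda+\frac{\beta-1}y\Big)Z+\frac{i\lambda}yP_\mu N'+O(Ey^{\beta-5/2}).
\end{equation}
Consequently, if $d(y)=\dist\big(P_\mu N'(y),\R Z(y)\big)$, then
\begin{equation}\label{eq:amplitude}
\mc A\lesssim E+\int_1^\infty y^{\beta-1}d(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate under the integral sign, using $\lambda'/\lambda=1/(py)$, and apply
\eqref{eq:identity} with $\nu=\mu$:
\[
Z'-i\lambda Z=i\lambda Z_{(\eta-1)\chi}-\frac1{py}Z_{\eta\chi'}
=\frac{i\lambda}yP_\mu N'+\frac1yZ_{\mu'-\eta\chi'/p}.
\]
The function $\mu'-\eta\chi'/p-(\beta-1)\chi$ is smooth, compactly supported in $(0,\infty)$
and zero at $\eta=1$. So Lemma~\ref{lem:nonstationary} applies to it, and \eqref{eq:ode}
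follows. For $\widetilde Z=y^{1-\beta}Z$, the equation becomes
\[
\widetilde Z'=i\lambda\widetilde Z+iy^{\beta-1}P_\mu N'+O(Ey^{-3/2}).
\]
Terms in $i\R\widetilde Z$ do not contribute to $(|\widetilde Z|^2)'$. Hence
$|\widetilde Z|'\le y^{\beta-1}d+CEy^{-3/2}$ almost everywhere. Since $|Z(1)|\lesssim E$,
integration gives \eqref{eq:amplitude}.
\end{proof}

\subsection{Weighted Estimates}

\begin{proposition}\label{prop:weighted}
Let $N\in Y_n$ and $f=\mc T(\sigma,N)$. Then $\mc A\lesssim_n|\sigma|+\|N\|_Y$. Moreover, with
$E_1=|\sigma|+\|N\|_Y+\mc A$ and constants independent of $n$,
\begin{gather}
\|f\|_X\lesssim E_1,\label{eq:Xbound}\\
g+i\lambda u=Z+O(E_1y^{\beta-3/2})\qquad(y\ge1).\label{eq:wave}
\end{gather}
\end{proposition}

\begin{proof}
Since $N'$ is supported in $[-2n,2n]$, the second formula in \eqref{eq:P} gives
$d(y)\le|P_\mu N'(y)|\lesssim_ny^{-3}\|N\|_Y$. The first claim now follows from
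\eqref{eq:amplitude}. It shows that $E_1$ is a continuous norm on $\R\times Y_{n+1}$.
Mollifications of $N$ converge in $Y_{n+1}$, the corresponding $f$ converge in $C^2_\loc$, and
the corresponding $Z$ converge pointwise. We may therefore assume that $N$ is smooth.

\textbf{The slope.} By \eqref{eq:local}, \eqref{eq:left} and \eqref{eq:right},
$|V|\lesssim E_1$ on $\R$. Since $|f|\lesssim E_1\ang y$ by \eqref{eq:rbound}, equation
\eqref{eq:linear} and the local bound \eqref{eq:local} give $|u|\lesssim E_1$. Thus
\eqref{eq:Dp} applies to $u$. Repeated use of Lemma~\ref{lem:regularity} in \eqref{eq:linear}
shows that $f$ is smooth.

\textbf{The height.} Let $U(y)=\int_0^yV$. Because
$|\int_0^y(u(z)-u(z-s))\,dz|\lesssim E_1\min\{|y|,|s|\}$, formula \eqref{eq:Dp} gives
$|U(y)|\lesssim E_1|y|^{1-p}$. For $y\ne0$, equation \eqref{eq:linear} says that
$(r/y)'=(U'-N)/y^2$. As $r$ is bounded, we obtain for $\pm y\ge1$
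\[
\frac{r(y)}y=\frac{U(y)}{y^2}-\int_y^{\pm\infty}\Big(\frac{2U}{z^3}-\frac N{z^2}\Big)dz
=O(E_1|y|^{-1-p}).
\]
Together with \eqref{eq:rbound}, this gives $|r|\lesssim E_1\ang y^{-p}$ on $\R$.

\textbf{Derivatives on the right.} For $y\ge1$ we have $yu=V+r-N=V+O(E_1y^{-p})$. Also
$\lambda y^{-1-p}\le y^{\beta-3/2}$ by \eqref{eq:exponents}. So \eqref{eq:right} implies
\eqref{eq:wave}. It follows that $|g|\lesssim E_1y^{\beta-1}$ and $|u|\lesssim E_1y^{-\beta}$.

\textbf{Derivatives on the left.} Fix $\rho>0$ and differentiate \eqref{eq:Dp}. In the part
$|s|>\rho$, first change variables to $z=y-s$, so that the derivative does not fall on $u(z)$.
The result is
\begin{equation}\label{eq:Vprime}
V'(y)=c_\alpha\int_{|s|<\rho}\frac{g(y)-g(y-s)}{|s|^\alpha}\,ds
+\frac{2c_\alpha}{p\rho^{p}}\,g(y)+O(E_1\rho^{-\alpha}).
\end{equation}
For $\kappa>0$, let $M=\sup_{y\le0}\ang y^{p+2}(|g(y)|-\kappa)$. We claim that
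$M\le CE_1$, with $C$ independent of $\kappa$. We may assume $M>0$. By \eqref{eq:left}, $g$
tends to $0$ at $-\infty$, so the supremum is attained at some $y\le0$. Changing the sign of
$(\sigma,N)$ if necessary, we have $g(y)>0$.

Let $R\ge2$ be a constant. If $y\ge-R$, then $M\lesssim_RE_1$ by \eqref{eq:local}. If $y<-R$,
then for $|s|<|y|/2$,
\[
g(y)-g(y-s)\ge M\big(\ang y^{-p-2}-\ang{y-s}^{-p-2}\big)\ge-CM|y|^{-p-3}|s| .
\]
The derivative of \eqref{eq:linear} is $V'-yg=N'$. Using \eqref{eq:Vprime} with $\rho=|y|/2$,
we find
\[
M|y|^{-\alpha}\lesssim|y|\,g(y)=N'(y)-V'(y)\le CE_1|y|^{-\alpha}+CM|y|^{-2\alpha}.
\]
So $M\le CE_1+CR^{-\alpha}M$, and a large fixed $R$ proves the claim.

Letting $\kappa\to0$ gives $|g|\lesssim E_1\ang y^{-p-2}$ for $y\le0$. There $u+\sigma=r'$
belongs to $L^2$, so $u+\sigma=\int_{-\infty}^yg=O(E_1\ang y^{-p-1})$. With \eqref{eq:local}
on $[0,1]$, this completes the proof of \eqref{eq:Xbound}.
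\end{proof}

\section{Nonlinear Estimates}\label{sec:nonlinear}

\subsection{Decomposition of the Nonlinearity}

Let $f\in C^2$ have bounded slope. For $v\in C^1$, the factorization \eqref{eq:factor} gives
\begin{equation}\label{eq:three}
\partial_y\big[\Gamma(v,S_v)\big]=(v-S_v)\;\Xi(v,S_v)\cdot(v',S_{v'}).
\end{equation}
For $v=u$, this is $O(\min\{1,|s|\})$, locally uniformly in $y$. So $\mc I(f)$ can be
differentiated under the integral sign, and the first two assertions of
Theorem~\ref{thm:nonlinear} follow by dominated convergence.

Put $q(v)=v(B(v)-1)$, an odd function that vanishes to third order at $0$. Differentiating
\eqref{eq:semilinear}, we get
\begin{equation}\label{eq:decomposition}
\mc N(f)'(y)=\mc C_y[u](y)+b(y)g(y)+e(y),
\end{equation}
where
\begin{align*}
\mc C_w[v](z)&=w\,q'(v(z))\,v'(z)
-\int_{|s|<1}\partial_z\big[\Gamma(v(z),S_v(z,s))\big]\,\frac{ds}{|s|^\alpha},\\
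b(y)&=-\int_{|s|>1}\partial_1\Gamma(u,S)\,\frac{ds}{|s|^\alpha},\\
e(y)&=-B'(u)fg-\int_{|s|>1}\partial_2\Gamma(u,S)\,\frac{u(y)-u(y-s)}{s}\,\frac{ds}{|s|^\alpha}.
\end{align*}
For fixed $w\in\R$, the operator $\mc C_w$ commutes with translations.

\begin{lemma}\label{lem:lipschitz}
Fix $z\in\R$ and a number $\lambda\ge1$, and write
$[v]_\rho=\sup_{|z'-z|\le\rho}(|v(z')|+|v'(z')|/\lambda)$. If
$[v_1]_1,[v_2]_1\le a\lesssim1$, then
\[
\big|\mc C_w[v_1](z)-\mc C_w[v_2](z)\big|\lesssim\lambda a^2
\Big(|w|\,[v_1-v_2]_0+\int_{|s|<1}\min\{1,\lambda|s|\}\,[v_1-v_2]_{|s|}\,
\frac{ds}{|s|^\alpha}\Big).
\]
In particular, $|\mc C_w[v_1](z)|\lesssim\lambda(|w|+\lambda^p)a^3$.
\end{lemma}

\begin{proof}
For the local term, use $|q'|\lesssim a^2$ and $|q''|\lesssim a$. In \eqref{eq:three}, the
first and third factors are linear in $v$. They are bounded by constant multiples of
$\min\{1,\lambda|s|\}[v]_{|s|}$ and $\lambda[v]_{|s|}$, respectively. The second factor
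vanishes for $v=0$ and is Lipschitz with respect to $[\,\cdot\,]_{|s|}$. Replacing $v_1$ by
$v_2$ in one factor at a time gives the estimate. The last claim is the case $v_2=0$.
\end{proof}

\begin{lemma}\label{lem:terms}
If $\delta=\|f\|_X\le1$ and $y\ge2$, then
\[
|\mc C_y[u](y)|\lesssim\delta^3y^{-\beta},\qquad
|b|\lesssim\delta^2y^{-p},\qquad
|b'|\lesssim\delta^2y^{-1/2},\qquad
|e|\lesssim\delta^3y^{-1-p}.
\]
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:lipschitz} with $\lambda=\lambda(y)$ and
$a\approx\delta y^{-\beta}$. For the others, split the integrals at $|s|=y/2$. The quantities
$u(y)$, $u(y-s)$ and $S$ are $O(\delta y^{-\beta})$ when $|s|\le y/2$, and they are always
$O(\delta)$. Also $|g|+|S_g|\lesssim\delta y^{\beta-1}$ when $|s|>1$. So \eqref{eq:Gamma} gives
\begin{gather*}
|b|\lesssim\delta^2(y^{-2\beta}+y^{-p}),\qquad
|b'|\lesssim\delta^2y^{\beta-1}(y^{-\beta}+y^{-p}),\\
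|e|\lesssim\delta^3(y^{-\beta}y^{-p}y^{\beta-1}+y^{-3\beta}+y^{-1-p}).
\end{gather*}
Now use \eqref{eq:exponents}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
It remains to bound $\|\mc N(f)\|_Y$ when $\delta=\|f\|_X\le1$.

We begin with $\mc N(f)$ itself. The term $(B(u)-1)(yu-f)$ is $O(\delta^3\ang y^{-p})$ for
$y\le0$ and $O(\delta^3\ang y^{1-3\beta})$ for $y\ge0$. For $|y|\ge2$ and $|s|\le|y|/2$, the
difference $u-S$ is both $O(\delta|y|^{-\beta})$ and $O(\delta|y|^{\beta-1}|s|)$. Hence
\[
|\Gamma(u,S)|\lesssim\delta|u-S|^2\lesssim\delta^3|y|^{-1}\min\{1,|s|\}.
\]
The range $|s|>|y|/2$ contributes $O(\delta^3|y|^{-p})$ to $\mc I(f)$. For $|y|\le2$ we have
$|u-S|\lesssim\delta\min\{1,|s|\}$. Altogether, $|\mc N(f)|\lesssim\delta^3\ang y^{-p}$.

For $y\ge2$, Lemma~\ref{lem:terms} gives $|\mc N(f)'|\lesssim\delta^3y^{\beta-1-p}$. For
$y\le2$, we have $|g|\lesssim\delta\ang y^{-p-2}$ on $[y-1,y+1]$ and
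$|f(y)|\lesssim\delta\ang y$. By \eqref{eq:Gamma} and \eqref{eq:three}, the terms
$\mc C_y[u](y)$, $bg$ and $B'(u)fg$ are then $O(\delta^3\ang y^{-p-1})$. The same bound holds
for the integral in $e$. Indeed, $|u(y)-u(y-s)|\lesssim\delta\ang y^{-p-1}$ for
$1<|s|\le|y|/2$, and the integrand is $O(\delta^3|s|^{-p-2})$ for all $|s|>1$.
\end{proof}

\subsection{Proof of the A Priori Estimate}

Let $f$ be as in Theorem~\ref{thm:apriori}. Write $\delta=\|f\|_X$, $\theta=\tau\theta_n$ and
$N=\theta\mc N(f)$, and use the notation of Section~\ref{sec:linear}. We have
$|\sigma|\le\delta$, and $\|N\|_Y\lesssim\delta^3$ by Theorem~\ref{thm:nonlinear}. Also
$\mc A\lesssim\delta$, because $Z=P_\chi g$. Hence $E\lesssim E_1\lesssim\delta$. All constants
below are independent of $n$ and $\tau$.

\begin{proposition}\label{prop:real}
For $y\ge1$, $\ \dist\big(P_\mu N'(y),\R Z(y)\big)\lesssim\delta^3y^{-\beta-1/2}$.
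\end{proposition}

\begin{proof}
Since $|N'|\lesssim\delta^3$, we have $|P_\mu N'|\lesssim\delta^3$, which settles the case
$y\le4$. Fix $y\ge4$, freeze $\lambda=\lambda(y)$, and write $z=y+t/\lambda$.

\textbf{Comparison with a plane wave.} Define the real function
\[
v(z)=\lambda^{-1}\Im\big(Z(y)e^{i\lambda(z-y)}\big),\qquad\text{so that}\qquad
v'+i\lambda v=Z(y)e^{it}.
\]
For $|z-y|\le2$ we have $\lambda(z)=\lambda+O(\lambda/y)$. So \eqref{eq:ode} gives
$|Z'(z)-i\lambda Z(z)|\lesssim\delta\lambda y^{\beta-2}$. Integrating this, and using also
$\mc A\lesssim\delta$, we get
\[
|Z(z)-Z(y)e^{it}|\lesssim\delta y^{\beta-1}\min\{1,|t|/y\}\le\delta y^{\beta-3/2}|t|^{1/2}.
\]
By \eqref{eq:wave}, $u'(z)+i\lambda u(z)=Z(z)+O(\delta y^{\beta-3/2})$ on the same interval.
Taking real and imaginary parts,
\[
|u(z)-v(z)|+|u'(z)-v'(z)|/\lambda\lesssim\delta y^{-\beta-1/2}\ang t^{1/2},\qquad|z-y|\le2 .
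\]
Apply Lemma~\ref{lem:lipschitz} with $a\approx\delta y^{-\beta}$, for which
$\lambda a^2\approx\delta^2/y$. Since $p>\frac12$,
\[
\int_\R\min\{1,\lambda|s|\}\,(\ang t+\lambda|s|)^{1/2}\,\frac{ds}{|s|^\alpha}
\lesssim\lambda^p\ang t^{1/2}=y\ang t^{1/2}.
\]
It follows that
\begin{equation}\label{eq:compare}
\big|\mc C_y[u](z)-\mc C_y[v](z)\big|\lesssim\delta^3y^{-\beta-1/2}\ang t^{1/2},
\qquad|z-y|\le1 .
\end{equation}

\textbf{Freezing the coefficients.} We claim that for all $t\in\R$,
\begin{equation}\label{eq:frozen}
N'(z)=\theta(y)\,\mc C_y[v](z)+\theta(y)b(y)\,g(z)+O\big(\delta^3y^{-\beta-1/2}\ang t^3\big).
\end{equation}
Suppose first that $|t|\le\lambda$, that is, $|z-y|\le1$. Expand
$N'=\theta\mc N(f)'+\theta'\mc N(f)$ by \eqref{eq:decomposition}. From Lemma~\ref{lem:terms},
Theorem~\ref{thm:nonlinear} and $|\theta'|\lesssim1/y$, we have
\begin{align*}
|\theta'(z)\mc N(f)(z)|+|e(z)|&\lesssim\delta^3y^{-1-p},\\
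\big|\theta(z)\mc C_z[u](z)-\theta(y)\mc C_y[u](z)\big|&\lesssim\delta^3y^{-\beta-1},\\
|\theta(z)b(z)-\theta(y)b(y)|\,|g(z)|
&\lesssim\delta^2y^{-1/2}\frac{|t|}\lambda\,\delta y^{\beta-1}=\delta^3y^{-\beta-1/2}|t| .
\end{align*}
In the second line we used $\mc C_z[u]-\mc C_y[u]=(z-y)q'(u)u'$. Since $1+p>\beta+\frac12$,
these bounds and \eqref{eq:compare} give \eqref{eq:frozen}.

If $|t|>\lambda$, then $|t|>y$ and $\ang z\lesssim|t|$. Each of $N'(z)$, $\mc C_y[v](z)$ and
$b(y)g(z)$ is $O(\delta^3\ang z)$, and $y^{\beta+1/2}\le t^2$. So \eqref{eq:frozen} holds in
this range too.

Integrating \eqref{eq:frozen} against $\widehat\mu(t)/\pi$, we arrive at
\begin{equation}\label{eq:twoterms}
P_\mu N'(y)=\theta(y)\,P_\mu\big(\mc C_y[v]\big)(y)+\theta(y)b(y)\,Z_\mu(y)
+O(\delta^3y^{-\beta-1/2}).
\end{equation}
The numbers $\theta(y)$ and $b(y)$ are real. We treat the two main terms in turn.

\textbf{The plane wave term.} If $Z(y)=0$, then $v=0$ and this term vanishes. Otherwise choose
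$z_0$ with $Z(y)=|Z(y)|e^{i\lambda(y-z_0)}$. Then
$v(z)=\lambda^{-1}|Z(y)|\sin(\lambda(z-z_0))$ is odd about $z_0$, and
$S_v(2z_0-z,-s)=-S_v(z,s)$. As $q$ and $\Gamma$ are odd, the function
\[
y\,q(v(z))-\int_{|s|<1}\Gamma(v(z),S_v(z,s))\,\frac{ds}{|s|^\alpha}
\]
is odd about $z_0$. Its derivative in $z$ is $\mc C_y[v]$, which is therefore real, smooth,
$2\pi/\lambda$-periodic and even about $z_0$. So
\[
\mc C_y[v](z)=\sum_{j\ge0}c_j\cos(j\lambda(z-z_0)),\qquad c_j\in\R .
\]
The only integer in the support of $\mu$ is $1$. Hence, by \eqref{eq:P},
\[
P_\mu\big(\mc C_y[v]\big)(y)=c_1\mu(1)e^{i\lambda(y-z_0)}\in\R Z(y).
\]

\textbf{The term with $b$.} Since $\mu(1)=1/p$, we can write $\mu-\chi/p=(\eta^p-1)\nu$ with
$\nu\in C_c^\infty((0,\infty))$. By \eqref{eq:identity},
\[
\big|Z_\mu-Z/p\big|\le y^{-1}\big(|P_\nu N'|+\lambda^{-1}|P_{\nu'}g|\big)\lesssim\delta/y .
\]
So $b(y)Z_\mu(y)$ lies within $C\delta^3y^{-1-p}\le C\delta^3y^{-\beta-1/2}$ of $\R Z(y)$. The
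proposition now follows from \eqref{eq:twoterms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
We have $E\lesssim|\sigma|+\|N\|_Y\lesssim|\sigma|+\delta^3$. By \eqref{eq:amplitude} and
Proposition~\ref{prop:real},
\[
\mc A\lesssim|\sigma|+\delta^3+\delta^3\int_1^\infty y^{-3/2}\,dy\lesssim|\sigma|+\delta^3 .
\]
Then \eqref{eq:Xbound} gives $\|f\|_X\lesssim|\sigma|+\|N\|_Y+\mc A\lesssim|\sigma|+\delta^3$.
\end{proof}

\end{document}
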